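\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist,algorithm,algorithmic,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\rms}[1]{\Vert#1\Vert_{\mathbb{E}}}
\newcommand{\sq}[1]{[\![#1]\!]}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\zer}[1]{\mathrm{zer}(#1)}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
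\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\BigO}[1]{\mathcal{O}\big(#1\big)}
\newcommand{\BigOlog}[1]{\widetilde{\mathcal{O}}\big(#1\big)}
\allowdisplaybreaks

\begin{document}

\title{A Single-Loop Optimistic Gradient Algorithm with Optimal Oracle Complexity for Finite-Sum Monotone and Co-hypomonotone Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite-sum composite inclusions whose $n$ components are $\bar L$-Lipschitz continuous in mean square and need not be co-coercive.
For monotone problems, the optimal number of component evaluations needed to reach a residual $\epsilon$ from an initial distance $R$ has order $n+\sqrt n\,\bar LR/\epsilon$.
This bound was attained by a multistage method, and it was left open whether a single-loop method can attain it.
We answer this question affirmatively.
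Our method accumulates unbiased variance-reduced estimates of the optimistic gradient direction and uses them in an anchored iteration with one damping variable.
It has constant step sizes and a constant batch size, never restarts, and uses neither $R$ nor $\epsilon$.
It needs only $\BigO{1+LR/\epsilon}$ resolvent evaluations, where $L\le\bar L$ is the Lipschitz constant of the mean operator.
The same bounds hold for $\rho$-co-hypomonotone inclusions for every fixed value of $\rho L<1$.
For $L=\bar L$, a bound of this order, even up to logarithms, was previously known only for $\rho L<n^{-1/2}$ and without constraints.
We also prove that the iterates converge almost surely to the solution nearest to the initial point.
\end{abstract}

\section{Introduction}\label{sec:intro}
This paper is about computing points with small residual for the finite-sum \textit{composite inclusion}
\begin{equation}\label{eq:CI}
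\text{Find $x^\star\in\R^p$ such that:}\quad 0\in\Psi x^\star:=Gx^\star+Tx^\star,\qquad Gx:=\frac1n\sum_{i=1}^nG_ix.
\tag{CI}
\end{equation}
The single-valued operators $G_i:\R^p\to\R^p$ are accessed through their values, and the maximally monotone operator $T:\R^p\rightrightarrows\R^p$ through its resolvent.
Constrained saddle-point problems and variational inequalities built from $n$ data points have this form.
We look for a pair $(x,\xi)$ with $\xi\in Tx$ and $\E\norm{Gx+\xi}^2\le\epsilon^2$.
We write $L$ for the Lipschitz constant of $G$, $\bar L\ge L$ for the mean-square Lipschitz constant of the components, and $R$ for the distance from the initial point to the solution set.

We ask for a method that meets three requirements at once.
\begin{compactitem}
\item First, it should not rely on co-coercivity, which already fails for bilinear games.
\item Second, it should use $\BigO{n+\sqrt n\,\bar LR/\epsilon}$ component evaluations, matching the lower bound in \cite{Zhou2026}.
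\item Third, it should consist of a single loop, with no subproblem solver, no stages, and no restarts.
\end{compactitem}
Cai, Alacaoglu, and Diakonikolas \cite{CAD2024} reached this complexity up to logarithms.
They used a single loop under co-coercivity and two loops without it.
Zhou \cite{Zhou2026} removed the logarithms by a multistage regularization method that switches between two inner solvers, and stated the existence of a single-loop method with the same rate as an open problem.
We solve this problem, and we do so for a class that also contains nonmonotone inclusions.

\subsection{Our approach and main contributions}\label{subsec:contribution}
Our starting point is the central idea of Nguyen-Trung, Necoara, and Tran-Dinh \cite{NNT2026}, which builds on \cite{TranDinh2024a,TranDinh2024b}.
One estimates the optimistic gradient (OG) direction $S^k=Gx^k-\gamma_kGx^{k-1}$, with $\gamma_k$ close to one, instead of estimating $Gx^k$.
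The control variate then carries the small factor $1-\gamma_k$.
The accelerated method of \cite{NNT2026} uses average co-coercivity to absorb the remaining variance into a Lyapunov function.
The negative term that absorbs it is not available in our setting.

We proceed differently in two respects.
First, we accumulate the estimates of $S^k$ into an estimate of $Gx^k$, whose error varies slowly, and we couple the iterate to a second variable that damps motion on the time scale of this error.
Second, we do not look for a decreasing Lyapunov function.
We compare the algorithm with two exact Halpern iterations for the Yosida approximation of $\Psi$, one driven by the estimation error and one free of noise.
This comparison tolerates errors of the same order as the residual itself.

\medskip
\noindent\textbf{(a)~The monotone case.}
We develop a \underline{v}ariance-reduced \underline{a}nchored \underline{OG} method (VAOG) for a class of estimators that contains loopless SVRG (L-SVRG) and SAGA.
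It reaches a residual $\epsilon$ with $\BigO{n+\sqrt n\,\bar LR/\epsilon}$ component evaluations and $\BigO{1+LR/\epsilon}$ resolvent evaluations.
The resolvent count in \cite{Zhou2026} is $\BigO{n+\sqrt n\,\bar LR/\epsilon}$.
The parameters do not depend on $R$, $\epsilon$, or the number of iterations.
With SAGA, the full operator is evaluated only at initialization.
With L-SVRG, the method can stop at a point whose residual is verified to be at most $\epsilon$, with the same order of expected component cost.

\medskip
\noindent\textbf{(b)~The co-hypomonotone case.}
The same method and bounds apply when $\Psi$ is $\rho$-co-hypomonotone and $\rho L<1$, with constants polynomial in $(1-\rho L)^{-1}$.
This is the range covered by the deterministic method of \cite{AKW2024}.
When $\rho L$ is a positive constant and $\bar L$ is comparable to $L$, the best earlier bound of order $1/\epsilon$ that we know is linear in $n$.
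We improve it by a factor $\sqrt n$.
In both cases, the iterates converge almost surely to the projection of the initial point onto the solution set.

\medskip
Our rate is for a weighted average of the squared residuals, and hence for a randomly retained or a verified iterate.
We do not prove it for the last iterate.
The numerical constants are explicit but large, and we have not tried to optimize them.

\subsection{Related work}\label{subsec:related}
We review the results closest to ours and the origins of the tools we use.

\smallskip
\noindent(a)~\textit{Variance reduction for monotone problems.}
The $\sqrt n$ dependence for the duality gap, or for the distance under strong monotonicity, goes back to \cite{PB2016,CJST2019,AM2022}.
For the residual, the best bounds are those of \cite{CAD2024,Zhou2026} described above.
The single-loop accelerated methods in \cite{CAD2024,TranDinh2024b,NNT2026} assume average co-coercivity, and the control-variate results in \cite{VFOG2025} assume a positive term of the same type.
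In the expectation setting, single-loop methods with $\BigO{\epsilon^{-2}}$ complexity appear in \cite{KA2026,LK2026}.

\smallskip
\noindent(b)~\textit{Co-hypomonotone problems.}
Full-operator methods need $\BigO{nLR/\epsilon}$ evaluations for $\rho L<1/2$ \cite{LK2021,COZ2024}, and $\BigOlog{nLR/\epsilon}$ for $\rho L<1$ \cite{AKW2024}.
The extension in \cite{CAD2024} retains the $\sqrt n$ dependence, up to logarithms, if $T=0$ and $\rho<\min\{\bar L/(\sqrt nL^2),\sqrt n/(2\bar L)\}$.
That condition implies $\rho L<1/\sqrt2$, and for $\bar L=L$ it forces $\rho L<n^{-1/2}$.
For small $\rho L$, the weak-Minty methods of \cite{TranDinh2024a,NNT2026} give $\BigO{n+n^{2/3}\epsilon^{-2}}$.

\smallskip
\noindent(c)~\textit{Algorithmic and analytical tools.}
Our accumulated estimator has the form of the momentum estimators in \cite{CO2019,TPPN2022}; with a SAGA table it is the estimator of ZeroSARAH \cite{LHR2021}.
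Pulling the iterate toward a lagging point is the negative momentum of \cite{AllenZhu2017,AM2022}, and a moving average serves as that point in \cite{ZL2020}.
The basic step is that of \cite{MT2020}, shortened in the spirit of \cite{DDJ2021}, and the anchor is Halpern's \cite{Halpern1967}.
We pass through the resolvent of $\Psi$ as in \cite{BMW2021,AKW2024}.
Yoon and Ryu \cite{YR2025} compared deterministic anchored methods with an exact Halpern trajectory.
The main new estimate here is Lemma~\ref{le:noise}, which shows that the damped Halpern iteration does not amplify slowly varying noise.

\medskip
\noindent\textbf{Paper organization.}
Section~\ref{sec:prelim} fixes the notation and defines the estimators.
Section~\ref{sec:method} presents the algorithm, its convergence theorems, and its oracle complexity.
The appendices contain the proofs of the lemmas.

\section{Preliminaries and Stochastic Estimators of the OG Direction}\label{sec:prelim}
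\subsection{Preliminaries and weighted sequence norms}
\noindent\textbf{Notation and terminology.}
We write $[n]:=\{1,\dots,n\}$, $J_A:=(\Id+A)^{-1}$, and $\zer{A}:=A^{-1}(0)$.
A single-valued operator $A$ is $c$-co-coercive if $\ip{Ax-Ay,x-y}\ge c\norm{Ax-Ay}^2$ for all $x,y$.
The $\sigma$-field $\Fc_k$ is generated by the random choices of iterations $0,\dots,k-1$, and $\E_k:=\E[\,\cdot\mid\Fc_k]$.
For a random vector $a$, we set $\rms{a}:=(\E\norm a^2)^{1/2}$.

\medskip
\noindent\textbf{Weights.}
Given $r\ge8$ and $\alpha\in(0,\frac13]$, we define
\begin{equation}\label{eq:weights}
\beta_k:=\frac2{k+r},\qquad \theta_k:=1-\beta_k,\qquad \omega_k:=(k+r-1)(k+r-2),\qquad \gamma_k:=(1-\alpha)\theta_{k-1}.
\end{equation}
For all $k\ge0$, direct computation gives
\begin{equation}\label{eq:facts}
\begin{gathered}
\theta_k\omega_{k+1}=\omega_k,\qquad \beta_k\le\tfrac2r\le\tfrac14,\qquad \beta_k\le\beta_{k-1}\le\tfrac65\beta_k,\\
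\tfrac{21}8\le\omega_k\beta_k^2\le4,\qquad \max\{\alpha,\beta_{k-1}\}\le1-\gamma_k\le\alpha+\beta_{k-1}.
\end{gathered}
\end{equation}

\noindent\textbf{Sequence norms.}
For an integer $K\ge0$ and a sequence of random vectors or scalars $\{a^k\}$, let
\[
\sq{a^k}:=\Big(\sum_{k=0}^K\omega_k\,\E\norm{a^k}^2\Big)^{1/2}.
\]
Inside the double brackets, $k$ is always the summation index, and the dependence on $K$ is suppressed.
The triangle and Cauchy--Schwarz inequalities hold for this norm.
Since $\omega_k\le\frac43\omega_{k-1}$ for $k\ge1$, we have
\begin{equation}\label{eq:shift}
\sq{a^{k-1}}\le\tfrac65\sq{a^k}\qquad\text{whenever }a^{-1}=0.
\end{equation}

\subsection{The OG direction and a class of unbiased estimators}
Let $x^{-1}$ be deterministic, and let $x^k$ be $\Fc_k$-measurable and square integrable for $k\ge0$.
Following \cite{NNT2026}, we consider the \textit{OG direction}
\begin{equation}\label{eq:Sk}
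S^k:=Gx^k-\gamma_kGx^{k-1}.
\end{equation}
We measure the movement of the sequence by
\begin{equation}\label{eq:X}
\Xc:=\sq{x^k-x^{k-1}}+\sq{\beta_k(x^k-x^{-1})}.
\end{equation}
The next definition is a cumulative counterpart of the recursive condition used in \cite{NNT2026}.

\begin{definition}\label{def:estimator}
Let $\Theta\ge0$.
Square-integrable, $\Fc_{k+1}$-measurable vectors $\widetilde S^k$ form a \textit{$\Theta$-estimator} of $S^k$ if their errors $m^k:=\widetilde S^k-S^k$ satisfy
\[
\E_k[m^k]=0\quad\text{for all }k\ge0,\qquad\text{and}\qquad\sq{m^k}\le\Theta\,\Xc\quad\text{for all }K\ge0.
\]
\end{definition}

Our examples use a table $\{H_i^k\}_{i=1}^n$, initialized at $H_i^0:=G_ix^{-1}$.
At iteration $k$, we draw a uniformly random subset $\Bc_k\subseteq[n]$ of size $b$, independently of $\Fc_k$, and set
\begin{equation}\label{eq:estimator}
\widetilde S^k:=\frac1b\sum_{i\in\Bc_k}\big(G_ix^k-\gamma_kG_ix^{k-1}-(1-\gamma_k)H_i^k\big)+\frac{1-\gamma_k}n\sum_{i=1}^nH_i^k.
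\end{equation}
We then set $H_i^{k+1}:=G_ix^k$ for $i$ in a random set $\Ic_k$, and $H_i^{k+1}:=H_i^k$ for the other indices.
In both choices below, each $i$ belongs to $\Ic_k$ with conditional probability $\q$ given $\Fc_k$.

\medskip
\noindent\textbf{(a)~Loopless SVRG estimator \cite{KHR2020,NNT2026}.}
An independent coin gives $\Ic_k:=[n]$ with probability $\q\in(0,1]$, and $\Ic_k:=\emptyset$ otherwise.
Only the last refresh point and the value of $G$ there are stored.
An iteration costs at most $3b+\q n$ component evaluations in expectation.

\medskip
\noindent\textbf{(b)~SAGA estimator \cite{DBL2014,TranDinh2024a}.}
We take $\Ic_k:=\Bc_k$, so that $\q=b/n$.
The table is stored, and an iteration costs $2b$ component evaluations.

\begin{lemma}\label{le:estimator}
Suppose that $\frac1n\sum_{i=1}^n\norm{G_ix-G_iy}^2\le\bar L^2\norm{x-y}^2$ for all $x,y$, and that $\alpha\le\q$.
Then, for both choices of $\Ic_k$, \eqref{eq:estimator} satisfies Definition~\ref{def:estimator} with $\Theta:=9\bar L/\sqrt b$.
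If $b=n$, it does so with $\Theta:=0$.
\end{lemma}
The proof is in Appendix~\ref{apdx:estimator}.

\section{Variance-Reduced Anchored OG Method for Solving \eqref{eq:CI}}\label{sec:method}
We treat the monotone and co-hypomonotone cases together.

\begin{assumption}\label{as:main}
Problem \eqref{eq:CI} has a solution, $T$ is maximally monotone, and the following hold.
\begin{compactitem}
\item[(i)] (\textbf{\textit{Lipschitz continuity}}) There are $0<L\le\bar L$ such that, for all $x,y\in\R^p$,
\[
\norm{Gx-Gy}\le L\norm{x-y}\qquad\text{and}\qquad\frac1n\sum_{i=1}^n\norm{G_ix-G_iy}^2\le\bar L^2\norm{x-y}^2.
\]
\item[(ii)] (\textbf{\textit{Co-hypomonotonicity}}) There is $\rho\ge0$ with $\rho L<1$ such that
\[
\ip{g-g',x-x'}\ge-\rho\norm{g-g'}^2\qquad\text{whenever } g\in\Psi x\text{ and }g'\in\Psi x'.
\]
\end{compactitem}
\end{assumption}
One can always take $L=\bar L$, by Jensen's inequality.
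If $G$ is monotone, then (ii) holds with $\rho=0$, so Assumption~\ref{as:main} covers the setting of \cite{Zhou2026}.
The individual components need not be monotone.

\subsection{A co-coercive reformulation of \eqref{eq:CI}}
Throughout this section, the parameters satisfy
\begin{equation}\label{eq:params}
\kappa:=\frac{1-\rho L}2,\qquad\eta:=\frac{1-\kappa}L,\qquad r:=\frac4\kappa,\qquad0<\tau\le\frac{\kappa^2}{10^4L},\qquad0<\alpha\le\frac13.
\end{equation}
Thus $\kappa\in(0,\frac12]$, $r\ge8$, and $\eta-\rho=\kappa/L$.
The next lemma is standard, see \cite{BMW2021,AKW2024}; we include its proof in Appendix~\ref{apdx:method}.

\begin{lemma}\label{le:yosida}
Under Assumption~\ref{as:main}, $J_{\eta\Psi}$ is single-valued on $\R^p$.
The Yosida approximation $Y:=\eta^{-1}(\Id-J_{\eta\Psi})$ is $\frac\kappa L$-co-coercive, $\zer Y=\zer\Psi$, and $Y(x+\eta g)=g$ whenever $g\in\Psi x$.
\end{lemma}
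In particular, $\zer\Psi$ is closed and convex.
The operator $Y$ appears only in the analysis and is never evaluated.

\subsection{The proposed algorithm}
Our method is stated in Algorithm~\ref{alg:A1}.

\begin{algorithm}[ht]\caption{(\textit{\textbf{The VAOG method for solving \eqref{eq:CI} under Assumption~\ref{as:main}}})}\label{alg:A1}
\begin{algorithmic}[1]
\STATE{\bfseries Initialization:} Choose $u^0\in\R^p$ and parameters as in \eqref{eq:weights} and \eqref{eq:params}. Set $z^0=x^{-1}:=u^0$ and $v^{-1}:=Gu^0$.
\FOR{$k=0,1,2,\dots$}
\STATE Compute $x^k:=J_{\eta T}(u^k-\eta v^{k-1})$ and $\xi^k:=\eta^{-1}(u^k-x^k)-v^{k-1}\in Tx^k$.
\STATE Construct an estimator $\widetilde S^k$ of \eqref{eq:Sk} and update
\begin{equation}\label{eq:VAOG}
\left\{\begin{array}{lcl}
v^k&:=&\gamma_kv^{k-1}+\widetilde S^k,\\[0.5ex]
u^{k+1}&:=&\beta_ku^0+(1-\beta_k)\big[u^k-\tau(v^k+\xi^k)-\alpha(u^k-z^k)\big],\\[0.5ex]
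z^{k+1}&:=&\beta_ku^0+(1-\beta_k)\big[z^k+\alpha(u^k-z^k)\big].
\end{array}\right.
\tag{VAOG}
\end{equation}
\ENDFOR
\end{algorithmic}
\end{algorithm}

With exact evaluations, $\alpha=\beta_k=0$, and $\tau=\eta$, the scheme would reduce to the OG step $x^{k+1}=J_{\eta T}(x^k-\eta(2Gx^k-Gx^{k-1}))$ of \cite{MT2020}.
We will take $\alpha$ of order $n^{-1/2}$ when $L=\bar L$.
The same $\alpha$ sets both the memory of $v^k$ and the lag of $z^k$.

\medskip
\noindent\textbf{Output.}
After iteration $K$, the output $(\hat x^K,\hat\xi^K)$ equals $(x^k,\xi^k)$, $0\le k\le K$, with probability proportional to $\omega_k$, chosen independently of the run.
It can be maintained without knowing $K$: at iteration $k$, replace the stored pair by $(x^k,\xi^k)$ with probability $\omega_k/\sum_{j=0}^k\omega_j$.

\subsection{Convergence analysis}
The algorithm commutes with translations, so we assume that $u^0=0$ in all proofs.
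Let $x^\star$ be the projection of $u^0$ onto $\zer\Psi$, and let $R:=\norm{u^0-x^\star}$.

\medskip
\noindent\textbf{(a)~Comparison sequences.}
We introduce
\[
g^k:=Gx^k+\xi^k\in\Psi x^k,\qquad e^k:=v^k-Gx^k,\qquad\zeta^k:=\eta(Gx^k-Gx^{k-1}-e^{k-1}).
\]
Line~3 of Algorithm~\ref{alg:A1} gives $x^k+\eta g^k=u^k+\zeta^k$.
Hence, Lemma~\ref{le:yosida} and the first line of \eqref{eq:VAOG} yield
\begin{equation}\label{eq:basic}
g^k=Y(u^k+\zeta^k),\qquad e^k=\gamma_ke^{k-1}+m^k,\qquad e^{-1}=0.
\end{equation}
For $y=(u,z)\in\R^{2p}$, we write $d:=u-z$ and define
\[
\Gc y:=(\tau Yu+\alpha d,\;-\alpha d).
\]
By \eqref{eq:params}, all $a,d\in\R^p$ satisfy
\begin{equation}\label{eq:pair}
\norm{(\tau a+\alpha d,-\alpha d)}^2\le2\tau^2\norm a^2+3\alpha^2\norm d^2\le\tfrac{\tau\kappa}L\norm a^2+\alpha\norm d^2.
\end{equation}
Together with Lemma~\ref{le:yosida}, this gives
\begin{equation}\label{eq:coco}
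\ip{\Gc y-\Gc y',y-y'}\ge\tfrac{\tau\kappa}L\norm{Yu-Yu'}^2+\alpha\norm{d-d'}^2\ge\norm{\Gc y-\Gc y'}^2.
\end{equation}
Thus $\Id-\Gc$ is nonexpansive.
Moreover, $\zer\Gc=\{(x,x):x\in\zer\Psi\}$.
We compare $y^k:=(u^k,z^k)$ with sequences $\tilde y^k=(\tilde u^k,\tilde z^k)$ and $\bar y^k=(\bar u^k,\bar z^k)$.
All three start at $0$, and
\begin{equation}\label{eq:three}
\begin{array}{lcl}
y^{k+1}&=&\theta_k\big[y^k-(\tau g^k+\alpha d^k,-\alpha d^k)-(\tau e^k,0)\big],\\[0.5ex]
\tilde y^{k+1}&:=&\theta_k\big[\tilde y^k-\Gc\tilde y^k-(\tau e^k,0)\big],\\[0.5ex]
\bar y^{k+1}&:=&\theta_k\big[\bar y^k-\Gc\bar y^k\big].
\end{array}
\end{equation}
The first line restates \eqref{eq:VAOG}.
The second is driven by the errors $e^k$ of the actual run, so $\tilde y^k$ is $\Fc_k$-measurable.
The third is deterministic.
We write $\tilde d^k:=\tilde u^k-\tilde z^k$ and $\bar d^k:=\bar u^k-\bar z^k$.
For a fixed $K\ge0$, we use $\Xc$ from \eqref{eq:X} and
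\begin{equation}\label{eq:quantities}
\Rc:=R\sqrt{K+r},\qquad\Ec:=\alpha^{-1/2}\sq{m^k},\qquad\Vc:=\tau\big(\sq{g^k}+\Ec\big).
\end{equation}
All maps involved are Lipschitz continuous, so every sequence above is square integrable when the estimator is.

\medskip
\noindent\textbf{(b)~Key estimates.}
In the next five lemmas, Assumption~\ref{as:main} and \eqref{eq:params} hold, and $\widetilde S^k$ satisfies Definition~\ref{def:estimator} for some $\Theta$.
They are proved in Appendix~\ref{apdx:method}.
The first bounds the accumulated error.

\begin{lemma}\label{le:error}
We have
\[
\sq{\gamma_ke^{k-1}}\le\sq{e^k}\le\Ec,\qquad\sq{(1-\gamma_k)e^{k-1}}\le\tfrac65\sq{m^k},\qquad\sq{e^k-e^{k-1}}\le2\sq{m^k}.
\]
\end{lemma}

The second is the usual rate of the Halpern iteration, obtained by the argument of \cite{SS2017}.

\begin{lemma}\label{le:halpern}
We have $\sq{\beta_k\bar y^k}\le6\Rc$ and $\sq{\Gc\bar y^k}\le12\Rc$.
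\end{lemma}

The third passes from $\bar y^k$ to $\tilde y^k$.
Its constant does not depend on $\alpha$, although the errors $e^k$ stay correlated for up to about $1/\alpha$ iterations.

\begin{lemma}\label{le:noise}
We have $\tau\sq{Y\tilde u^k}\le186(\Rc+\tau\Ec)$.
\end{lemma}

The fourth passes from $\tilde y^k$ to the actual iterates.

\begin{lemma}\label{le:position}
We have $\sq{g^k-Y\tilde u^k}\le\frac{2L}\kappa\sq{\zeta^k}$.
\end{lemma}

The fifth bounds the movement of the query points by the residuals.

\begin{lemma}\label{le:movement}
We have $\kappa\Xc\le21\Rc+22\Vc+\frac8L\sq{m^k}$.
\end{lemma}

\noindent\textbf{(c)~Main results.}
We now combine these estimates.

\begin{theorem}[Convergence in expectation]\label{th:rate}
Let Assumption~\ref{as:main} hold, and run Algorithm~\ref{alg:A1} with a $\Theta$-estimator such that
\begin{equation}\label{eq:Theta}
\Theta\le L\min\Big\{\sqrt\alpha,\frac\kappa{16}\Big\}.
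\end{equation}
Then, for every $K\ge0$,
\begin{equation}\label{eq:sum}
\sum_{k=0}^K\omega_k\,\E\norm{Gx^k+\xi^k}^2\le\frac{373^2(K+r)R^2}{\tau^2}.
\end{equation}
Consequently, the output satisfies $\hat\xi^K\in T\hat x^K$ and
\begin{equation}\label{eq:rate}
\E\norm{G\hat x^K+\hat\xi^K}^2\le\frac{10^6R^2}{\tau^2(K+1)(K+r)}.
\end{equation}
\end{theorem}

\begin{proof}
We fix $K$ and argue in three steps.

\smallskip
\noindent\textit{\textbf{\underline{Step 1}.}~The movement is bounded by the residual.}
By Definition~\ref{def:estimator} and \eqref{eq:Theta}, we have $\frac8L\sq{m^k}\le\frac\kappa2\Xc$ and $\Ec\le L\Xc$.
Since $\Xc$ is finite, Lemma~\ref{le:movement} gives
\begin{equation}\label{eq:th1}
\Xc\le\tfrac{44}\kappa(\Rc+\Vc).
\end{equation}
By $\eta L\le1$, \eqref{eq:shift}, and Lemma~\ref{le:error}, we also have
\begin{equation}\label{eq:th2}
\sq{\zeta^k}\le\sq{x^k-x^{k-1}}+\tfrac6{5L}\Ec\le\tfrac{11}5\Xc.
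\end{equation}

\noindent\textit{\textbf{\underline{Step 2}.}~The residual is bounded by the movement.}
Lemmas~\ref{le:noise} and \ref{le:position}, \eqref{eq:th2}, $\Ec\le L\Xc$, and $\kappa\le\frac12$ imply
\[
\Vc\le186\Rc+187\tau\Ec+\frac{2\tau L}\kappa\sq{\zeta^k}
\le186\Rc+\Big(187+\frac{22}{5\kappa}\Big)\tau L\Xc
\le186\Rc+\frac{98\tau L}\kappa\Xc.
\]

\noindent\textit{\textbf{\underline{Step 3}.}~Combining the two bounds.}
We substitute \eqref{eq:th1}.
Since $98\cdot44\,\tau L/\kappa^2\le\frac12$ by \eqref{eq:params}, we obtain $\Vc\le186\Rc+\frac12(\Rc+\Vc)$, that is,
\begin{equation}\label{eq:th3}
\Vc\le373\Rc.
\end{equation}
This proves \eqref{eq:sum}.
Finally, $\omega_k\ge\frac{21}{32}(k+r)^2$ by \eqref{eq:facts}, so Jensen's inequality gives
\[
\sum_{k=0}^K\omega_k\ge\tfrac{21}{32}(K+1)\big(\tfrac K2+r\big)^2\ge\tfrac{21}{128}(K+1)(K+r)^2.
\]
Dividing \eqref{eq:sum} by $\sum_{k=0}^K\omega_k$ and using $\frac{128}{21}\cdot373^2<10^6$, we obtain \eqref{eq:rate}.
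\end{proof}

\begin{theorem}[Almost-sure convergence]\label{th:as}
In the setting of Theorem~\ref{th:rate}, almost surely, $Gx^k+\xi^k\to0$ and $\{x^k\}$ converges to the projection $x^\star$ of $u^0$ onto $\zer\Psi$.
\end{theorem}

\begin{proof}
\noindent\textit{\textbf{\underline{Step 1}.}~Summability.}
By \eqref{eq:th1}--\eqref{eq:th3}, Definition~\ref{def:estimator}, and Lemma~\ref{le:error}, each of $\sq{g^k}$, $\sq{\zeta^k}$, $\sq{m^k}$, and $\sq{e^k}$ is at most $\sqrt{K+r}$ times a constant independent of $K$.
Lemma~\ref{le:tail} therefore gives
\begin{equation}\label{eq:summable}
\sum_{k=0}^\infty\E\big[\norm{g^k}^2+\norm{\zeta^k}^2+\norm{m^k}^2+\norm{e^k}^2\big]<+\infty.
\end{equation}
In particular, $g^k$, $\zeta^k$, and $e^k$ tend to zero almost surely.

\smallskip
\noindent\textit{\textbf{\underline{Step 2}.}~The three sequences merge.}
Let $c^k:=(\frac\tau\alpha\gamma_ke^{k-1},0)$, $\hat\Delta^k:=\tilde y^k-\bar y^k-c^k$, and $D^k:=y^k-\tilde y^k$.
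We apply \eqref{eq:coco} and Young's inequality to the one-step estimates \eqref{eq:corrected} and \eqref{eq:position} of Appendix~\ref{apdx:method}, and obtain
\begin{align*}
\E_k\norm{\hat\Delta^{k+1}}^2&\le(1-\beta_k)\norm{\hat\Delta^k}^2+\norm{c^k}^2+\tfrac{\tau^2}{\alpha^2}\E_k\norm{m^k}^2,\\
\norm{D^{k+1}}^2&\le(1-\beta_k)\norm{D^k}^2+\tfrac{\tau L}\kappa\norm{\zeta^k}^2.
\end{align*}
By \eqref{eq:summable} and Lemma~\ref{le:RS}, almost surely, $\norm{\hat\Delta^k}$ and $\norm{D^k}$ converge and $\sum_k\beta_k(\norm{\hat\Delta^k}^2+\norm{D^k}^2)<+\infty$.
Since $\sum_k\beta_k=+\infty$, both limits are zero.
As $c^k\to0$, we conclude that $y^k-\bar y^k\to0$ almost surely.

\smallskip
\noindent\textit{\textbf{\underline{Step 3}.}~Identification of the limit.}
Lemma~\ref{le:wittmann}, applied to $\Id-\Gc$, gives $\bar y^k\to(x^\star,x^\star)$.
Hence $u^k\to x^\star$, and $x^k=u^k+\zeta^k-\eta g^k\to x^\star$ almost surely.
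\end{proof}

\subsection{Oracle complexity}
Let $\chi:=\bar L/L\ge1$. We choose
\begin{equation}\label{eq:choice}
\tau:=\frac{\kappa^2}{10^4L},\qquad
b:=\min\Big\{n,\Big\lceil\max\Big\{16\chi\sqrt n,\Big(\frac{144\chi}\kappa\Big)^2\Big\}\Big\rceil\Big\},\qquad
\q:=\frac bn,\qquad\alpha:=\frac\q3.
\end{equation}
These values depend only on $n$, $L$, $\bar L$, and $\rho$.

\begin{corollary}\label{co:complexity}
Let Assumption~\ref{as:main} hold, let $\epsilon>0$, and run Algorithm~\ref{alg:A1} with \eqref{eq:estimator} and \eqref{eq:choice}.
The constants hidden below are absolute.
\begin{compactitem}
\item[$\mathrm{(i)}$] \textbf{$($L-SVRG and SAGA$)$}
For $K:=\lfloor10^3R/(\tau\epsilon)\rfloor$, we have $\E\norm{G\hat x^K+\hat\xi^K}^2\le\epsilon^2$.
The numbers of evaluations of the $G_i$ and of $J_{\eta T}$ up to iteration $K$ are, respectively,
\[
\mathcal T_{G_i}=\mathcal O\Big(n+\frac{\sqrt n\,\bar LR}{(1-\rho L)^3\epsilon}\Big)\qquad\text{and}\qquad
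\mathcal T_T=\mathcal O\Big(1+\frac{LR}{(1-\rho L)^2\epsilon}\Big).
\]
The first bound holds in every run for SAGA, and in expectation for L-SVRG.
\item[$\mathrm{(ii)}$] \textbf{$($Verified stopping$)$}
With L-SVRG, stop at the first iteration $N$ at which $Gx^N$ is computed for a refresh and $\norm{Gx^N+\xi^N}\le\epsilon$.
Then $N$ is finite almost surely, and the expected number of component evaluations obeys the bound on $\mathcal T_{G_i}$ in $\mathrm{(i)}$.
\end{compactitem}
\end{corollary}

\begin{proof}
We first verify \eqref{eq:Theta}.
It is trivial if $b=n$.
If $b<n$, then $b^2\ge256\chi^2n$ and $\sqrt b\ge144\chi/\kappa$, so Lemma~\ref{le:estimator} gives
\[
\frac{\Theta^2}{L^2}=\frac{81\chi^2}b\le\frac{81b}{256n}\le\alpha\qquad\text{and}\qquad\frac\Theta L=\frac{9\chi}{\sqrt b}\le\frac\kappa{16}.
\]
Next, the inequality $\min\{n,t^2\}\le t\sqrt n$ with $t:=144\chi/\kappa$ shows that $b\le145\chi\sqrt n/\kappa$.
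Therefore,
\begin{equation}\label{eq:cost}
b\le n\qquad\text{and}\qquad\frac{bR}{\tau\epsilon}=\mathcal O\Big(\frac{\sqrt n\,\bar LR}{\kappa^3\epsilon}\Big).
\end{equation}

\noindent\textbf{(i)}
The accuracy follows from \eqref{eq:rate}.
Each of the $K+1$ iterations uses one resolvent.
SAGA uses $n+2b(K+1)$ component evaluations, and L-SVRG uses at most $n+4b(K+1)$ in expectation.
The claim now follows from \eqref{eq:cost}.

\smallskip
\noindent\textbf{(ii)}
Call $k$ good if $\norm{g^k}\le\epsilon$, and bad otherwise.
Let $C:=373^2R^2/\tau^2$ and $M:=\lfloor\sqrt C/\epsilon\rfloor+1$.
By \eqref{eq:sum}, Lemma~\ref{le:tail}, and Markov's inequality, the expected number of bad indices in the unstopped run is at most $M+8C/(M\epsilon^2)\le1+9\sqrt C/\epsilon$.
The event $\{k\le N,\ k\text{ good}\}$ belongs to $\Fc_k$, and on it the method stops at $k$ with conditional probability $\q$.
Hence $\q\sum_k\mathbb P(k\le N,\ k\text{ good})=\mathbb P(N<\infty)\le1$.
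It follows that
\[
\E[N+1]\le1+9\sqrt C/\epsilon+1/\q.
\]
Since $\{k\le N\}\in\Fc_k$, the expected cost is at most $n+4b\,\E[N+1]$.
We conclude by \eqref{eq:cost} and $b/\q=n$.
\end{proof}

\begin{remark}[\textbf{Optimality}]
Zhou \cite[Theorem~2]{Zhou2026} proved the following lower bound for $0<\epsilon\le\bar LR/2$.
Consider a randomized algorithm that starts at $0$ and keeps its queries and its output in the linear span of the component values returned so far.
If it guarantees an expected residual of at most $\epsilon$, then it needs at least $\frac1{64}(n+\sqrt n\,\bar LR/\epsilon)$ expected component evaluations in the worst case, even for $T=0$ and affine monotone components.
Algorithm~\ref{alg:A1} is of this type when $T=0$ and $u^0=0$, and monotone problems are $\rho$-co-hypomonotone for every $\rho\ge0$.
Thus, in this model, the dependence of $\mathcal T_{G_i}$ on $n$, $\bar L$, $R$, and $\epsilon$ is optimal for $\rho=0$ and for every fixed $\rho L<1$.
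We do not claim that the power of $1-\rho L$ is optimal.
\end{remark}

\begin{remark}[\textbf{Knowledge of the Lipschitz constant}]
The conclusion of \cite{Zhou2026} also asks whether supplied bounds on the Lipschitz constant and on $R$ can be avoided.
Our method avoids $R$.
One cannot avoid both while keeping a cost that depends only on $n$ and $\bar LR/\epsilon$, by the classical obstruction to unbounded search \cite{BY1976}.

Indeed, take $n=p=1$, $T=0$, and $u^0=0$.
For $j\ge1$, let $G$ equal $-2\epsilon$ to the left of $I_j:=(\frac124^j,\frac324^j)$, equal $2\epsilon$ to its right, and interpolate linearly on $I_j$.
Each instance is monotone and has $\bar LR/\epsilon=4$.
Suppose that one algorithm solves all of them with at most $M$ expected queries, where $M$ is an integer.
By Markov's inequality, on each instance it outputs a point of $I_j$ within $4M$ queries with probability at least $\frac12$.
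Fix its random seed and count the output as a query.
All answers before the first query in $I_j$ are $\pm2\epsilon$, so that query is one of at most $2^{4M+1}$ points that do not depend on $j$.
Since the intervals are disjoint, each seed succeeds for at most $2^{4M+1}$ values of $j$.
Summing the success probabilities over $j$ gives a contradiction.
We leave open whether a single-loop method can adapt to $\bar L$ at a small additive cost.
\end{remark}

\appendix
\section{Technical Lemmas}\label{apdx:tech}
We prove two lemmas on weighted sums and state two classical results.

\begin{lemma}\label{le:filter}
Let $\lambda\in[0,1]$, and let $s_k$, $f_k$, $h_k$, and $\nu_k$ be nonnegative numbers such that
\[
s_{k+1}\le\theta_k\Big[\big((1-\lambda)s_k+\lambda f_k+\beta_kh_k\big)^2+\lambda\nu_k^2\Big]^{1/2},\qquad0\le k\le K.
\]
Then
\[
\Big(\sum_{k=1}^{K+1}\omega_ks_k^2\Big)^{1/2}\le\sqrt{(K+1)\omega_0}\,s_0+\sq{f_k}+4\sq{h_k}+\sq{\nu_k}.
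\]
The left-hand side is at least $\sq{s_{k+1}}$, and it is at least $\sq{s_k}$ if $s_0=0$.
\end{lemma}

\begin{proof}
Let $\lambda_j:=\lambda(1-\lambda)^j$, so that $\sum_{j\ge0}\lambda_j\le1$.
We multiply the hypothesis by $\omega_{k+1}$ and use $\theta_k\omega_{k+1}=\omega_k$.
Since $\sqrt{(A+B)^2+C^2}\le A+\sqrt{B^2+C^2}$ for $A\ge0$, induction on $k$ gives
\[
\omega_ks_k\le\omega_0s_0+\sum_{j<k}\lambda_{k-1-j}\omega_jf_j+\sum_{j<k}\omega_j\beta_jh_j+\Big(\sum_{j<k}\lambda_{k-1-j}\omega_j^2\nu_j^2\Big)^{1/2}.
\]
We divide by $\sqrt{\omega_k}$ and use $\omega_j\le\omega_k$, $\sqrt{\omega_j}\beta_j\le2$, and $\sqrt{\omega_k}\ge k$.
For $1\le k\le K+1$, this yields
\[
\sqrt{\omega_k}s_k\le\sqrt{\omega_0}s_0+\sum_{j<k}\lambda_{k-1-j}\sqrt{\omega_j}f_j+\frac2k\sum_{j<k}\sqrt{\omega_j}h_j+\Big(\sum_{j<k}\lambda_{k-1-j}\omega_j\nu_j^2\Big)^{1/2}.
\]
We now take the $\ell_2$-norm over $k$.
The second term contributes at most $\sq{f_k}$, by Young's convolution inequality.
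The third contributes at most $4\sq{h_k}$, by Hardy's inequality $\sum_{k\ge1}(\frac1k\sum_{j=0}^{k-1}a_j)^2\le4\sum_{j\ge0}a_j^2$.
The fourth contributes at most $\sq{\nu_k}$, by exchanging the two sums.
\end{proof}

\begin{lemma}\label{le:tail}
If $\sq{a^k}^2\le C(K+r)$ for every $K\ge0$, then $\sum_{k\ge M}\E\norm{a^k}^2\le8C/M$ for every integer $M\ge1$.
\end{lemma}

\begin{proof}
Since $\omega_k\ge\frac12(M+r)^2$ for $k\ge M$, we have $\sum_{k=M}^{2M-1}\E\norm{a^k}^2\le\frac{2C(2M+r)}{(M+r)^2}\le\frac{4C}M$.
Apply this to $M,2M,4M,\dots$ and add the results.
\end{proof}

\begin{lemma}[\cite{RS1971}]\label{le:RS}
Let $A_k$, $B_k$, and $C_k$ be nonnegative, integrable, $\Fc_k$-measurable random variables with $\E_k[A_{k+1}]\le A_k-B_k+C_k$ and $\sum_kC_k<+\infty$ almost surely.
Then, almost surely, $\{A_k\}$ converges and $\sum_kB_k<+\infty$.
\end{lemma}

\begin{lemma}[\cite{Wittmann1992}]\label{le:wittmann}
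Let $P$ be a nonexpansive map on a Hilbert space that has a fixed point.
Let $\beta_k\in[0,1]$ satisfy $\beta_k\to0$, $\sum_k\beta_k=+\infty$, and $\sum_k|\beta_{k+1}-\beta_k|<+\infty$.
Then the sequence $y^{k+1}:=\beta_ky^0+(1-\beta_k)Py^k$ converges in norm to the fixed point of $P$ nearest to $y^0$.
\end{lemma}

\section{The Proof of the Lemma in Section~\ref{sec:prelim}}\label{apdx:estimator}
\begin{proof}[\textbf{Proof of Lemma~\ref{le:estimator}}]
After a translation, we may assume that $x^{-1}=0$.
The error $m^k$ is the centered mini-batch mean of the $\Fc_k$-measurable vectors
\[
a_i^k:=(G_ix^k-G_ix^{k-1})+(1-\gamma_k)(G_ix^{k-1}-H_i^k).
\]
Hence $\E_k[m^k]=0$ and $\E_k\norm{m^k}^2\le\frac1{bn}\sum_i\norm{a_i^k}^2$, and $m^k=0$ if $b=n$.
For $k\ge-1$, define
\[
W_k:=\Big(\frac1n\sum_{i=1}^n\E\norm{G_ix^k-H_i^{k+1}}^2\Big)^{1/2},\qquad
C_k:=\Big(\frac1n\sum_{i=1}^n\E\norm{H_i^{k+1}-G_ix^{-1}}^2\Big)^{1/2}.
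\]
Then $W_{-1}=C_{-1}=0$.
By Minkowski's inequality, $1-\gamma_k\le\q+\beta_{k-1}$, and \eqref{eq:shift},
\begin{equation}\label{eq:est1}
\sqrt b\,\sq{m^k}\le\bar L\sq{x^k-x^{k-1}}+\tfrac65\big(\q\sq{W_k}+\sq{\beta_kW_k}\big).
\end{equation}

Each table entry is refreshed with conditional probability $\q$, so
\[
W_k\le\sqrt{1-\q}\,\big(W_{k-1}+\bar L\rms{x^k-x^{k-1}}\big)\le\big(1-\tfrac\q2\big)W_{k-1}+\bar L\rms{x^k-x^{k-1}}.
\]
For $k\ge1$, we have $\sqrt{\omega_k/\omega_{k-1}}=(1-\beta_{k-1})^{-1/2}\le1+\beta_{k-1}$.
Therefore $\sq{W_{k-1}}\le\sq{W_k}+\sq{\beta_kW_k}$, and taking norms in the last display gives
\begin{equation}\label{eq:est2}
\q\sq{W_k}\le2\sq{\beta_kW_k}+2\bar L\sq{x^k-x^{k-1}}.
\end{equation}

Similarly, $C_k^2\le(1-\q)C_{k-1}^2+\q\bar L^2\E\norm{x^k}^2$, which implies $\sum_{k=0}^KC_k^2\le\bar L^2\sum_{k=0}^K\E\norm{x^k}^2$.
Since $\frac{21}8\le\omega_k\beta_k^2\le4$, we get $\sq{\beta_kC_k}\le\frac54\bar L\sq{\beta_kx^k}$.
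As $W_k\le\bar L\rms{x^k}+C_k$, it follows that $\sq{\beta_kW_k}\le\frac94\bar L\sq{\beta_kx^k}$.
Substituting this bound and \eqref{eq:est2} into \eqref{eq:est1}, we obtain
\[
\sqrt b\,\sq{m^k}\le3.4\,\bar L\sq{x^k-x^{k-1}}+8.1\,\bar L\sq{\beta_kx^k}\le9\bar L\Xc.\qedhere
\]
\end{proof}

\section{The Proofs of the Lemmas in Section~\ref{sec:method}}\label{apdx:method}
\begin{proof}[\textbf{Proof of Lemma~\ref{le:yosida}}]
The inclusion $u\in x+\eta\Psi x$ is equivalent to $x=J_{\eta T}(u-\eta Gx)$.
Since $J_{\eta T}$ is nonexpansive and $\eta L<1$, this equation has exactly one solution $x$, and then $Yu=(u-x)/\eta\in\Psi x$.
Uniqueness gives $Y(x+\eta g)=g$ for $g\in\Psi x$, and hence $\zer Y=\zer\Psi$.
For $u=x+\eta Yu$ and $u'=x'+\eta Yu'$, Assumption~\ref{as:main}(ii) yields
\[
\ip{Yu-Yu',u-u'}=\ip{Yu-Yu',x-x'}+\eta\norm{Yu-Yu'}^2\ge(\eta-\rho)\norm{Yu-Yu'}^2.\qedhere
\]
\end{proof}

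Since $Y$ is $\frac L\kappa$-Lipschitz continuous and $Yx^\star=0$, \eqref{eq:params} also gives
\begin{equation}\label{eq:Y0}
r\tau\norm{Yu^0}\le\frac{4\tau L}{\kappa^2}R\le\frac R2.
\end{equation}

\begin{proof}[\textbf{Proof of Lemma~\ref{le:error}}]
By \eqref{eq:basic} and $\E_k[m^k]=0$, we have
\[
\E\norm{e^k}^2=\gamma_k^2\E\norm{e^{k-1}}^2+\E\norm{m^k}^2.
\]
This proves $\sq{\gamma_ke^{k-1}}\le\sq{e^k}$.
We multiply the identity by $\omega_k$, use $\omega_k\gamma_k^2\le\omega_{k-1}\gamma_k$ for $k\ge1$, and sum over $0\le k\le K$.
Since $e^{-1}=0$, we obtain
\[
\sum_{k=0}^K(1-\gamma_{k+1})\omega_k\E\norm{e^k}^2\le\sq{m^k}^2.
\]
As $1-\gamma_{k+1}\ge\alpha$, this gives $\sq{e^k}\le\Ec$.
As $1-\gamma_k\le1$ and $\omega_k\le\frac43\omega_{k-1}$ for $k\ge1$, it also gives $\sq{(1-\gamma_k)e^{k-1}}^2\le\frac43\sq{m^k}^2$.
Finally, the two terms of $e^k-e^{k-1}=m^k-(1-\gamma_k)e^{k-1}$ are orthogonal in mean, so $\sq{e^k-e^{k-1}}^2\le\frac73\sq{m^k}^2$.
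\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{le:halpern}}]
Let $P:=\Id-\Gc$ and $y^\star:=(x^\star,x^\star)$.
Since $P$ is nonexpansive and fixes $y^\star$, induction gives $\norm{P\bar y^k-y^\star}\le\norm{\bar y^k-y^\star}\le\norm{y^\star}=\sqrt2R$.
Hence $\norm{\bar y^k}\le3R$ and $\norm{P\bar y^k}\le3R$.
For $k\ge1$, we have $\theta_k-\theta_{k-1}=2/\omega_{k+1}$ and
\[
\bar y^{k+1}-\bar y^k=\theta_k(P\bar y^k-P\bar y^{k-1})+(\theta_k-\theta_{k-1})P\bar y^{k-1}.
\]
Thus $\omega_{k+1}\norm{\bar y^{k+1}-\bar y^k}\le\omega_k\norm{\bar y^k-\bar y^{k-1}}+6R$.
Moreover, $\omega_1\norm{\bar y^1-\bar y^0}=\omega_0\tau\norm{Yu^0}\le6(r-1)R$ by \eqref{eq:Y0}.
Consequently, for all $k\ge0$,
\[
\norm{\bar y^{k+1}-\bar y^k}\le\frac{6(k+r-1)R}{\omega_{k+1}}=3\beta_kR.
\]
Since $\Gc\bar y^k=\bar y^k-\bar y^{k+1}-\beta_kP\bar y^k$, we get $\norm{\Gc\bar y^k}\le6\beta_kR$.
Both claims follow, because $\sq{\beta_kR}\le2\Rc$ by \eqref{eq:facts}.
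\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{le:noise}}]
We define
\[
A:=\sq{\alpha\tilde d^k},\qquad B:=\sq{\beta_k\tilde y^k},\qquad Q:=\sq{\tau Y\tilde u^k+\alpha\tilde d^k}+A.
\]
Both $\tau\sq{Y\tilde u^k}$ and $\sq{\Gc\tilde y^k}$ are at most $Q$, so it suffices to bound $Q$.
Let $\Delta^k:=\tilde y^k-\bar y^k$ and $\Gamma^k:=\Gc\tilde y^k-\Gc\bar y^k$.
By \eqref{eq:three},
\begin{equation}\label{eq:Delta}
\Delta^{k+1}=\theta_k\big[\Delta^k-\Gamma^k-(\tau e^k,0)\big],\qquad\Delta^0=0.
\end{equation}

\noindent\textit{\underline{Step 1.} Bounding $B$.}
Since $\norm{\Delta^k-\Gamma^k}\le\norm{\Delta^k}$ and $\beta_{k+1}\le\beta_k$, the numbers $s_k:=\beta_k\rms{\Delta^k}$ satisfy $s_{k+1}\le\theta_k(s_k+\beta_k\tau\rms{e^k})$.
Lemma~\ref{le:filter} with $\lambda=0$ and Lemma~\ref{le:error} give $\sq{\beta_k\Delta^k}\le4\tau\Ec$.
By Lemma~\ref{le:halpern},
\begin{equation}\label{eq:B}
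B\le6\Rc+4\tau\Ec.
\end{equation}

\noindent\textit{\underline{Step 2.} Bounding $A$ by a fraction of $Q$.}
We remove the correlation of the errors by a change of variables.
Let
\[
c^k:=\big(\tfrac\tau\alpha\gamma_ke^{k-1},0\big)\qquad\text{and}\qquad\hat\Delta^k:=\Delta^k-c^k.
\]
These vectors are $\Fc_k$-measurable, and $\hat\Delta^0=0$.
Since $\gamma_{k+1}=(1-\alpha)\theta_k$, \eqref{eq:Delta} and \eqref{eq:basic} give
\[
\hat\Delta^{k+1}=\theta_k\big[\Delta^k-\Gamma^k-(\tfrac\tau\alpha e^k,0)\big]=\theta_k\big[\hat\Delta^k-\Gamma^k-(\tfrac\tau\alpha m^k,0)\big].
\]
We expand the square, using $\E_k[m^k]=0$ and the bound $\norm{\Gamma^k}^2\le\ip{\Gamma^k,\Delta^k}$ from \eqref{eq:coco}:
\begin{equation}\label{eq:corrected}
\E_k\norm{\hat\Delta^{k+1}}^2\le\theta_k^2\Big[\norm{\hat\Delta^k}^2-\ip{\Gamma^k,\Delta^k}+2\ip{\Gamma^k,c^k}+\tfrac{\tau^2}{\alpha^2}\E_k\norm{m^k}^2\Big].
\end{equation}
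The bracket is nonnegative, and $\omega_{k+1}\theta_k^2\le\omega_k$.
We multiply \eqref{eq:corrected} by $\omega_{k+1}$, take expectations, and sum over $0\le k\le K$.
Since $\ip{\Gamma^k,\Delta^k}\ge\alpha\norm{\tilde d^k-\bar d^k}^2$ by \eqref{eq:coco}, we obtain
\[
\alpha\sq{\tilde d^k-\bar d^k}^2\le2\sq{\Gamma^k}\,\sq{c^k}+\tfrac{\tau^2}\alpha\Ec^2.
\]
Lemmas~\ref{le:error} and \ref{le:halpern} give $\sq{c^k}\le\frac\tau\alpha\Ec$, $\sq{\Gamma^k}\le Q+12\Rc$, and $\sq{\alpha\bar d^k}\le12\Rc$.
Multiplying the last display by $\alpha$ and using $\sqrt{2st}\le\frac s6+3t$ for $s,t\ge0$, we find
\begin{equation}\label{eq:A}
A\le12\Rc+\sqrt{2(Q+12\Rc)\tau\Ec}+\tau\Ec\le\tfrac16Q+14\Rc+4\tau\Ec.
\end{equation}

\noindent\textit{\underline{Step 3.} Bounding the increments of $\tilde u^k$.}
The map $F:=(1-\alpha)\Id-\tau Y$ is $(1-\alpha)$-Lipschitz continuous, because $Y$ is $\frac\kappa L$-co-coercive and $\tau\le2(1-\alpha)\frac\kappa L$.
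By \eqref{eq:three},
\[
\theta_k^{-1}\tilde u^{k+1}=F\tilde u^k+\alpha\tilde z^k-\tau e^k.
\]
For $k\ge1$, we subtract the same identity at index $k-1$ and use $\theta_{k-1}^{-1}-\theta_k^{-1}=2/\omega_{k-1}$ and \eqref{eq:basic}.
This gives $\tilde u^{k+1}-\tilde u^k=\theta_k(\pi^k-\tau m^k)$, where
\[
\pi^k:=F\tilde u^k-F\tilde u^{k-1}+\alpha(\tilde z^k-\tilde z^{k-1})+\tau(1-\gamma_k)e^{k-1}+\frac2{\omega_{k-1}}\tilde u^k.
\]
The same formula for the increment holds at $k=0$ with $\pi^0:=-\tau Yu^0$.
Each $\pi^k$ is $\Fc_k$-measurable, so
\[
\rms{\tilde u^{k+1}-\tilde u^k}^2=\theta_k^2\big(\rms{\pi^k}^2+\tau^2\rms{m^k}^2\big).
\]
We have $1-\gamma_k\le\alpha+\frac65\beta_k$.
For $k\ge1$, we also have $2/\omega_{k-1}\le\beta_k^2$, because $k+r\ge9$.
Setting $\tilde z^{-1}:=0$, we can therefore apply Lemma~\ref{le:filter} with $\lambda:=\alpha$ and
\begin{gather*}
s_0:=\frac{\tau\norm{Yu^0}}{1-\alpha},\qquad s_k:=\rms{\tilde u^k-\tilde u^{k-1}}\ \ (k\ge1),\qquad\nu_k:=\frac\tau{\sqrt\alpha}\rms{m^k},\\
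f_k:=\rms{\tilde z^k-\tilde z^{k-1}}+\tau\rms{e^{k-1}},\qquad h_k:=\tfrac65\tau\rms{e^{k-1}}+\beta_k\rms{\tilde u^k}.
\end{gather*}
Here $\sqrt{\omega_0}\,s_0\le R$ by \eqref{eq:Y0}, $\sq{\nu_k}=\tau\Ec$, and $\sq{e^{k-1}}\le\frac65\Ec$.
Since $\tilde z^{k+1}-\tilde z^k=\theta_k\alpha\tilde d^k-\beta_k\tilde z^k$, \eqref{eq:shift} gives $\sq{\tilde z^k-\tilde z^{k-1}}\le\frac65(A+B)$.
As $\frac65+4\cdot\frac{36}{25}+1\le8$, we conclude that
\begin{equation}\label{eq:increments}
\sq{\tilde u^{k+1}-\tilde u^k}\le\Rc+\tfrac65A+\tfrac{26}5B+8\tau\Ec.
\end{equation}

\noindent\textit{\underline{Step 4.} Bounding $Q$.}
By \eqref{eq:three},
\[
\tau Y\tilde u^k+\alpha\tilde d^k=-\tau e^k-\theta_k^{-1}\big(\tilde u^{k+1}-\tilde u^k+\beta_k\tilde u^k\big).
\]
Using $\theta_k^{-1}\le\frac43$, \eqref{eq:increments}, and then \eqref{eq:B}, we get
\[
Q\le A+\tau\Ec+\tfrac43\big(\Rc+\tfrac65A+\tfrac{31}5B+8\tau\Ec\big)\le3A+51\Rc+45\tau\Ec.
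\]
By \eqref{eq:A}, this implies $Q\le\frac12Q+93(\Rc+\tau\Ec)$.
Since $Q$ is finite, $Q\le186(\Rc+\tau\Ec)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{le:position}}]
Let $D^k:=y^k-\tilde y^k$, $a^k:=g^k-Y\tilde u^k$, and $\delta^k:=d^k-\tilde d^k$.
The errors $e^k$ cancel between the first two lines of \eqref{eq:three}, so
\[
D^{k+1}=\theta_k(D^k-\Lambda^k),\qquad\Lambda^k:=(\tau a^k+\alpha\delta^k,-\alpha\delta^k),\qquad D^0=0.
\]
Since $g^k=Y(u^k+\zeta^k)$, the co-coercivity of $Y$ gives
\[
\ip{\Lambda^k,D^k}=\tau\ip{a^k,u^k-\tilde u^k}+\alpha\norm{\delta^k}^2\ge\tfrac{\tau\kappa}L\norm{a^k}^2+\alpha\norm{\delta^k}^2-\tau\ip{a^k,\zeta^k}.
\]
Bounding $\norm{\Lambda^k}^2$ by \eqref{eq:pair}, we obtain
\begin{equation}\label{eq:position}
\norm{D^{k+1}}^2\le\theta_k^2\Big[\norm{D^k}^2-\tfrac{\tau\kappa}L\norm{a^k}^2+2\tau\ip{a^k,\zeta^k}\Big].
\end{equation}
We multiply by $\omega_{k+1}$, take expectations, and sum as we did for \eqref{eq:corrected}.
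The result is $\frac\kappa L\sq{a^k}^2\le2\sq{a^k}\,\sq{\zeta^k}$, which proves the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{le:movement}}]
\noindent\textit{\underline{Step 1.} The movement of $u^k$.}
Let $w^k:=\tau(g^k+e^k)$, so that $\sq{w^k}\le\Vc$.
The linear map $(u,z)\mapsto(u-\alpha d,z+\alpha d)$ is symmetric with eigenvalues $1$ and $1-2\alpha$, and hence nonexpansive.
Thus \eqref{eq:three} gives
\[
d^{k+1}=\theta_k\big[(1-2\alpha)d^k-w^k\big]\qquad\text{and}\qquad\norm{y^{k+1}}\le\theta_k\big(\norm{y^k}+\norm{w^k}\big).
\]
We apply Lemma~\ref{le:filter} to $s_k:=2\alpha\rms{d^k}$ with $\lambda:=2\alpha$, and to $s_k:=\beta_k\rms{y^k}$ with $\lambda:=0$.
This yields $\sq{\alpha d^k}\le\frac12\Vc$ and $\sq{\beta_ku^k}\le4\Vc$.
Since $u^{k+1}-u^k=-\beta_ku^k-\theta_k(w^k+\alpha d^k)$, setting $u^{-1}:=0$ and using \eqref{eq:shift}, we get
\[
\sq{u^k-u^{k-1}}\le\tfrac65\cdot\tfrac{11}2\Vc\le7\Vc.
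\]

\noindent\textit{\underline{Step 2.} The increments of $x^k$.}
From $x^\star=J_{\eta T}(x^\star-\eta Gx^\star)$, we get $\norm{x^0-x^\star}\le(1+\eta L)R$, so $\norm{x^0-x^{-1}}=\norm{x^0}\le3R$.
For $k\ge1$, the nonexpansiveness of $J_{\eta T}$ and $\eta L=1-\kappa$ give
\[
\norm{x^k-x^{k-1}}\le(1-\kappa)\norm{x^{k-1}-x^{k-2}}+\norm{u^k-u^{k-1}}+\tfrac1L\norm{e^{k-1}-e^{k-2}}.
\]
Since $\beta_{k-1}\le\frac2r=\frac\kappa2$ for $k\ge1$, we have
\begin{equation}\label{eq:ratio}
(1-\kappa)\sqrt{\omega_k}\le\big(1-\tfrac\kappa2\big)\sqrt{\omega_{k-1}}.
\end{equation}
We multiply the recursion by $\sqrt{\omega_k}$, unroll it, and apply Young's convolution inequality.
Using $\sum_{j\ge0}(1-\frac\kappa2)^{2j}\le\sum_{j\ge0}(1-\frac\kappa2)^j=\frac2\kappa$, \eqref{eq:shift}, and Lemma~\ref{le:error}, we obtain
\[
\sq{x^k-x^{k-1}}\le3R\sqrt{\frac{2\omega_0}\kappa}+\frac2\kappa\Big(7\Vc+\frac{12}{5L}\sq{m^k}\Big)
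\le\frac1\kappa\Big(9\Rc+14\Vc+\frac{24}{5L}\sq{m^k}\Big).
\]
The last inequality uses $\sqrt{\omega_0}\le\frac4\kappa$ and $\frac2\kappa=\frac r2$.

\smallskip
\noindent\textit{\underline{Step 3.} The size of $x^k$.}
Comparing the resolvent steps that define $x^k$ and $x^0$, we have $\norm{x^k-x^0}\le\norm{u^k}+\eta\norm{v^{k-1}-v^{-1}}$.
Since $\beta_k\le\beta_{k-1}\le1-\gamma_k$, it follows for $k\ge0$ that
\[
\beta_k\norm{x^k}\le(1-\kappa)\beta_{k-1}\norm{x^{k-1}}+3\beta_kR+\beta_k\norm{u^k}+\tfrac1L(1-\gamma_k)\norm{e^{k-1}}.
\]
By $x^{-1}=0$, \eqref{eq:ratio}, Step~1, and Lemma~\ref{le:error}, this gives
\[
\sq{\beta_kx^k}\le\frac2\kappa\Big(6\Rc+4\Vc+\frac6{5L}\sq{m^k}\Big).
\]
Adding the bounds of Steps~2 and 3 proves the lemma.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AKW2024} A.~Alacaoglu, D.~Kim, and S.~J. Wright. Revisiting inexact fixed-point iterations for min-max problems: Stochasticity and structured nonconvexity. \textit{ICML}, 2024.
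\bibitem{AM2022} A.~Alacaoglu and Y.~Malitsky. Stochastic variance reduction for variational inequality methods. \textit{COLT}, 2022.
\bibitem{AllenZhu2017} Z.~Allen-Zhu. Katyusha: The first direct acceleration of stochastic gradient methods. \textit{STOC}, 2017.
\bibitem{BMW2021} H.~H. Bauschke, W.~M. Moursi, and X.~Wang. Generalized monotone operators and their averaged resolvents. \textit{Math. Program.}, 189, 2021.
\bibitem{BY1976} J.~L. Bentley and A.~C.-C. Yao. An almost optimal algorithm for unbounded searching. \textit{Inform. Process. Lett.}, 5, 1976.
\bibitem{CAD2024} X.~Cai, A.~Alacaoglu, and J.~Diakonikolas. Variance reduced Halpern iteration for finite-sum monotone inclusions. \textit{ICLR}, 2024. arXiv:2310.02987.
\bibitem{COZ2024} Y.~Cai, A.~Oikonomou, and W.~Zheng. Accelerated algorithms for constrained nonconvex-nonconcave min-max optimization and comonotone inclusion. \textit{ICML}, 2024.
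\bibitem{CJST2019} Y.~Carmon, Y.~Jin, A.~Sidford, and K.~Tian. Variance reduction for matrix games. \textit{NeurIPS}, 2019.
\bibitem{CO2019} A.~Cutkosky and F.~Orabona. Momentum-based variance reduction in non-convex SGD. \textit{NeurIPS}, 2019.
\bibitem{DBL2014} A.~Defazio, F.~Bach, and S.~Lacoste-Julien. SAGA: A fast incremental gradient method with support for non-strongly convex composite objectives. \textit{NIPS}, 2014.
\bibitem{DDJ2021} J.~Diakonikolas, C.~Daskalakis, and M.~I. Jordan. Efficient methods for structured nonconvex-nonconcave min-max optimization. \textit{AISTATS}, 2021.
\bibitem{Halpern1967} B.~Halpern. Fixed points of nonexpanding maps. \textit{Bull. Amer. Math. Soc.}, 73, 1967.
\bibitem{KA2026} J.-H. Kim and A.~Alacaoglu. Improving the last-iterate guarantees of anytime algorithms for stochastic monotone variational inequalities. arXiv:2609.15257, 2026.
\bibitem{KHR2020} D.~Kovalev, S.~Horv\'ath, and P.~Richt\'arik. Don't jump through hoops and remove those loops: SVRG and Katyusha are better without the outer loop. \textit{ALT}, 2020.
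\bibitem{LK2021} S.~Lee and D.~Kim. Fast extra gradient methods for smooth structured nonconvex-nonconcave minimax problems. \textit{NeurIPS}, 2021.
\bibitem{LK2026} S.~Lee and D.~Kim. Accelerated algorithms for stochastic monotone inclusions with fixed queries. arXiv:2609.35631, 2026.
\bibitem{LHR2021} Z.~Li, S.~Hanzely, and P.~Richt\'arik. ZeroSARAH: Efficient nonconvex finite-sum optimization with zero full gradient computation. Preprint, 2021.
\bibitem{MT2020} Y.~Malitsky and M.~K. Tam. A forward-backward splitting method for monotone inclusions without cocoercivity. \textit{SIAM J. Optim.}, 30, 2020.
\bibitem{NNT2026} N.~Nguyen-Trung, I.~Necoara, and Q.~Tran-Dinh. Optimistic gradient algorithms with randomized coordinate and variance reduction strategies for composite inclusions. arXiv:2611.00334, 2026.
\bibitem{PB2016} B.~Palaniappan and F.~Bach. Stochastic variance reduction methods for saddle-point problems. \textit{NIPS}, 2016.
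\bibitem{RS1971} H.~Robbins and D.~Siegmund. A convergence theorem for non negative almost supermartingales and some applications. In \textit{Optimizing Methods in Statistics}, Academic Press, 1971.
\bibitem{SS2017} S.~Sabach and S.~Shtern. A first order method for solving convex bilevel optimization problems. \textit{SIAM J. Optim.}, 27, 2017.
\bibitem{TranDinh2024a} Q.~Tran-Dinh. Variance-reduced forward-reflected-backward splitting methods for nonmonotone generalized equations. \textit{ICML}, 2025.
\bibitem{TranDinh2024b} Q.~Tran-Dinh. Variance-reduced fast Krasnoselskii--Mann methods for finite-sum root-finding problems. Preprint, 2024.
\bibitem{VFOG2025} Q.~Tran-Dinh and N.~Nguyen-Trung. VFOG: Variance-reduced fast optimistic gradient methods for a class of nonmonotone generalized equations. Preprint, 2025.
\bibitem{TPPN2022} Q.~Tran-Dinh, N.~H. Pham, D.~T. Phan, and L.~M. Nguyen. A hybrid stochastic optimization framework for composite nonconvex optimization. \textit{Math. Program.}, 191, 2022.
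\bibitem{Wittmann1992} R.~Wittmann. Approximation of fixed points of nonexpansive mappings. \textit{Arch. Math.}, 58, 1992.
\bibitem{YR2025} T.~Yoon and E.~K. Ryu. Accelerated minimax algorithms flock together. \textit{SIAM J. Optim.}, 35, 2025.
\bibitem{ZL2020} J.~Zhang and Z.-Q. Luo. A proximal alternating direction method of multiplier for linearly constrained nonconvex minimization. \textit{SIAM J. Optim.}, 30, 2020.
\bibitem{Zhou2026} Q.~Zhou. Optimal oracle complexity for finite-sum monotone inclusions. arXiv:2610.05038, 2026.
\end{thebibliography}

\end{document}
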